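\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Time reversibility of sampled trajectories and the visible part of the entropy anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much of the entropy production of a small Brownian particle in a temperature gradient is contained in a noisy, stroboscopic record of its position. At every mass $m$, the steady-state entropy production rate splits into the irreversibility of the record and a nonnegative hidden remainder. We prove that both terms converge when the mass, the frame interval $\Delta$ and the localization error $\delta$ tend to zero together. The record retains the whole overdamped entropy production and, at each position, a fraction $\Phi(\eta\Delta/m,\,\eta^2\delta^2/mT)$ of the anomalous entropy production, where $\eta$ is the friction coefficient and $T$ the temperature. The function $\Phi$ does not depend on the dimension, the force or the temperature profile. It is given by a Fourier integral, which reduces to elementary integrals in the absence of noise. With $S=\eta\Delta/m$, a fast noiseless camera misses a fraction $(20\sqrt3-9)S^3/200$ of the anomaly to leading order, and a slow camera still sees a fraction $12/S^2$. The previously known overdamped and underdamped rates are the two ends of this crossover.
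\end{abstract}

\maketitle

\section{Introduction}

As the mass of a Brownian particle tends to zero, its trajectories converge to those of the Smoluchowski diffusion. If the temperature varies in space, its entropy production does not converge to that of the diffusion. Celani, Bo, Eichhorn and Aurell found a finite excess, the entropy anomaly, and traced it to a functional that is cubic in the velocity \cite{Celani}. Ge split the entropy production rate exactly into two nonnegative terms, built from the conditional mean and variance of the irreversible force. By a formal expansion he identified their limits as the overdamped rate and the anomaly \cite{Ge}. Birrell proved the convergence of the mean entropy produced in the environment over finite times, allowing matrix friction and magnetic fields \cite{Birrell}. General slow-fast systems were treated in Refs.~\cite{KN,BC}, and finer decompositions based on the velocity statistics were given in Ref.~\cite{Ciampini}.

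The small-mass results compare an observer who knows the exact velocity with one who sees only the limiting diffusion. An experiment lies in between. It records positions at a finite rate and with finite accuracy, and its resolution can reach the momentum relaxation time \cite{Li}. The irreversibility of such a record is the relative entropy rate between the record and its time reverse, which is a lower bound on the entropy production \cite{Kawai,Roldan}. Its dependence on the frame interval has been derived perturbatively for jump processes with a fast driven transition \cite{Cisneros}. Lower bounds in the presence of detection noise are studied in Ref.~\cite{Gingrich}, and the time-odd score of three samples of a weakly perturbed Gaussian process in Ref.~\cite{Arrow}. To our knowledge, the amount of the anomaly contained in a sampled record has not been computed. The difficulty is that the record is not Markovian and the limit is singular.

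Here we compute it, in the setting of Sec.~V of Ref.~\cite{Ge} with periodic coefficients. In Sec.~II the entropy production is split into a visible and a hidden term (Eq.~(\ref{split})), and their small-mass limits are stated (Eqs.~(\ref{main}) and (\ref{mainhid})). In Sec.~III the visible fraction of the anomaly is evaluated for every resolution (Eqs.~(\ref{fourier}) and (\ref{closed})) and expanded for slow and fast cameras (Eqs.~(\ref{slow}) and (\ref{fast})). In Sec.~IV the limits are proved through matching upper and lower bounds (Eqs.~(\ref{upper}) and (\ref{lower})).

\section{Time-reversibility of a sampled trajectory}

\subsection{The entropy production rate}

We set $k_B=1$ and consider, in $n$ dimensions,
\begin{equation}
dX=V\,dt,\qquad m\,dV=[-\eta(X)V+G(X)]\,dt+\sigma(X)\,dW,\qquad \sigma=\sqrt{2\eta T}.
\end{equation}
The functions $\eta>0$, $T>0$ and $G$ are smooth and $\mathbb{Z}^n$-periodic, and $G$ need not be conservative. Trajectories are identified when they differ by a lattice translation. Spatial integrals run over the unit cell.

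In the variables $\eps=\sqrt m$, $u=\eps V$ and $\tau=t/m$, the state $Z=(X,u)$ obeys
\begin{equation}
dX=\eps u\,d\tau,\qquad du=(-\eta u+\eps G)\,d\tau+\sigma\,dW. \label{sde}
\end{equation}
Its generator is $\cL_0+\eps\cL_1$, with $\cL_0=\eta(-u\cdot\nabla_u+T\nabla_u^2)$ and $\cL_1=u\cdot\nabla_x+G\cdot\nabla_u$. Applying the generator to $|u|^p$, with $p$ even, gives
\begin{equation}
\E_z|u(\tau)|^p\le e^{-c_p\tau}|u|^p+C_p,\qquad z=(x,u), \label{moments}
\end{equation}
uniformly in $\eps\le1$. Hence there is a stationary law $\rho$, and its moments are bounded uniformly in $\eps$.

Let $\theta(x,u)=(x,-u)$, and let $\Theta$ reverse a path on $[0,l]$ together with its velocities. Define
\begin{equation}
a(x,u)=\frac{G\cdot u}{T}+\frac{|u|^2}{2}\,u\cdot\nabla\frac1T,\qquad A=\int_0^l a(Z_\tau)\,d\tau .
\end{equation}
For a positive initial density $\pi$, the path law $P_\pi$ and its reverse are related by the standard formula \cite{CG,Celani}
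\begin{equation}
\Sigma^\pi:=\log\frac{dP_\pi}{dP_\pi^\Theta}=\log\frac{\pi(Z_0)}{\pi(\theta Z_l)}-\Big[\frac{|u|^2}{2T}\Big]_0^l+\eps A. \label{FT}
\end{equation}
To verify it, delete the term $-\eta u$ from Eq.~(\ref{sde}). The resulting frictionless process, started from Lebesgue measure, is invariant under $\Theta$. By Girsanov's theorem the original process has the density
\begin{equation}
\exp\Big\{\frac{\eps A}{2}-\Big[\frac{|u|^2}{4T}\Big]_0^l+\int_0^l\eta\Big(\frac n2-\frac{|u|^2}{4T}\Big)d\tau\Big\} \label{girsanov}
\end{equation}
with respect to it. The first two terms are odd under $\Theta$ and the last is even, which gives Eq.~(\ref{FT}).

We need the boundary term in Eq.~(\ref{FT}) to have a finite stationary mean at each fixed mass. The frictionless process has Lipschitz coefficients, so the bounds of Delarue and Menozzi \cite{DM} apply to its transition density. For $\tau\le1$ they read
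\[
C^{-1}\tau^{-2n}e^{-C\mathsf d^2}\le p^0_\tau(z,z')\le C\tau^{-2n}e^{-\mathsf d^2/C},\qquad
\mathsf d^2=\frac{|u'-u_\tau|^2}{\tau}+\frac{|x'-x_\tau|^2}{\tau^3},
\]
where $(x_\tau,u_\tau)$ is the noiseless trajectory from $z$.

Take $z$ in a compact set and $x'$ in the unit cell. By the strong Markov property and the upper bound, the paths that reach the speed $C'(1+|u'|)$ contribute at most half of $p_1^0(z,z')$ when $C'$ is large. On the remaining paths the exponent in Eq.~(\ref{girsanov}) is $O(1+|u'|^3)$. Therefore $\rho\ge e^{-C(1+|u|^3)}$, and in particular $\rho$ is unique. Moreover, by Girsanov's theorem $\rho$ has finite relative entropy with respect to the frictionless time-one law started from $\rho$, whose density is bounded. Hence $\int\rho\log\rho<\infty$.

Writing $D$ for relative entropy, we conclude that $D(\rho\|\rho\circ\theta)<\infty$ and
\begin{equation}
D(P_\rho\|P_\rho^\Theta)=D(\rho\|\rho\circ\theta)+\eps^2l\;epr,\qquad epr=\frac1\eps\int a\,\rho\;dx\,du. \label{epr}
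\end{equation}
Since $\eps^2l$ is the elapsed physical time, $epr$ is the mean rate at which heat divided by temperature enters the bath. It is the steady-state entropy production rate of Ref.~\cite{Ge}.

\subsection{The visible and hidden terms}

A camera with frame interval $\Delta$ and localization error $\delta\ge0$ records
\begin{equation}
Y_k=X(t=k\Delta)+\delta\,\zeta_k ,
\end{equation}
where the $\zeta_k$ are independent standard normal vectors. We let $\Theta$ also reverse the order of the $\zeta_k$, which leaves Eq.~(\ref{FT}) unchanged.

Let $D_N$ be the relative entropy between the stationary laws of $(Y_0,\dots,Y_N)$ and $(Y_N,\dots,Y_0)$. It is nondecreasing in $N$. Put
\begin{equation}
epr^{vis}=\limsup_{N\to\infty}\frac{D_N}{N\Delta},\qquad epr^{vis}_-=\liminf_{N\to\infty}\frac{D_N}{N\Delta}.
\end{equation}
Discarding data cannot increase relative entropy. Equation~(\ref{epr}) therefore gives, for every mass and every camera, the decomposition
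\begin{equation}
epr=epr^{vis}+epr^{hid},\qquad epr^{vis}\ge0,\qquad epr^{hid}\ge0. \label{split}
\end{equation}

Let $\hr$ be the stationary density of the Smoluchowski equation. Its flux $J=[G\hr-\nabla(T\hr)]/\eta$ satisfies $\nabla\cdot J=0$. The overdamped rate and the anomaly are \cite{Celani,Ge}
\begin{equation}
epr^{over}=\int\frac{\eta|J|^2}{T\hr}\,dx,\qquad
\Xi^{over}=\int\chi\,\hr\,dx,\qquad \chi(x)=\frac{n+2}{6}\,\frac{|\nabla T|^2}{\eta T}.
\end{equation}

The visible part of $\chi$ is determined by a one-dimensional Gaussian problem. Let $U(\tau)$ be the stationary Ornstein-Uhlenbeck process with covariance $c(\tau,\tau')=e^{-|\tau-\tau'|}$. Observe it through
\begin{equation}
y_k=\int_0^{kS}U\,d\tau+\sqrt r\,\zeta_k,\qquad I_k=y_{k+1}-y_k,\qquad k\in\mathbb Z,
\end{equation}
now with scalar $\zeta_k$. Let $\Pi$ be the orthogonal projection onto the closed span of the $I_k$, so that $\Pi U(\tau)$ is the best estimate of the velocity from the record. With $\langle\cdot,\cdot\rangle$ denoting covariance, define the {\bf visible fraction}
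\begin{equation}
\Phi(S,r)=\frac{3}{2S}\int_0^Sd\tau\int_{-\infty}^{\infty}d\tau'\;C(\tau,\tau')^3,\qquad
C(\tau,\tau')=\langle\Pi U(\tau),\Pi U(\tau')\rangle . \label{Phi}
\end{equation}
We set $\Phi(0,r)=1$ for $r<\infty$. We set $\Phi(S,r)=0$ if $S=\infty$, or if $S>0$ and $r=\infty$.

\medskip
\noindent{\bf Theorem.} {\em Let $m,\Delta,\delta\to0$ with $\Delta/m\to s\in[0,\infty]$ and $\delta/\sqrt m\to\nu\in[0,\infty]$, where $(s,\nu)\ne(0,\infty)$. Then
\begin{eqnarray}
\lim epr^{vis}=\lim epr^{vis}_-&=&epr^{over}+\int\Phi\Big(\eta s,\frac{\eta^2\nu^2}{T}\Big)\,\chi\,\hr\,dx, \label{main}\\
\lim epr^{hid}&=&\int\Big[1-\Phi\Big(\eta s,\frac{\eta^2\nu^2}{T}\Big)\Big]\chi\,\hr\,dx. \label{mainhid}
\end{eqnarray}}

The first argument of $\Phi$ is the frame interval in units of the local relaxation time $m/\eta$. The second is the squared localization error in units of the squared persistence length $mT/\eta^2$. For $s=\infty$ the two terms of Eq.~(\ref{split}) tend to $epr^{over}$ and $\Xi^{over}$, which are the limits found in Ref.~\cite{Ge} for the two terms of its decomposition. For $s=0$ the entire anomaly is visible.

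\section{The visible fraction of the anomaly}

\subsection{Approximation by finite blocks}

Fix $0<S<\infty$ and $0\le r<\infty$. Take an integer $K\ge3$ and put $L=KS$. For any orthogonal projection $\Pi'$ of the Gaussian space, define
\begin{equation}
\cN(\Pi')=\int_0^L\!\!\int_0^L\langle\Pi'U(\tau),\Pi'U(\tau')\rangle^3\,d\tau\,d\tau'
=\Big\|\Pi'^{\otimes3}\int_0^LU(\tau)^{\otimes3}d\tau\Big\|^2 .
\end{equation}
It increases with $\Pi'$. For the identity, $\cN(1)\le2L/3$ and $\cN(1)/L\to2/3$.

Two projections will be used. The first, $\Pi^-$, projects onto the span of $I_1,\dots,I_{K-2}$. The second, $\Pi^+$, projects onto the span of $y_1,\dots,y_{K-1}$, $U(0)$, $U(L)$ and $\int_0^LU$. We claim that
\begin{equation}
\lim_{K\to\infty}\frac{\cN(\Pi^-)}{L}=\lim_{K\to\infty}\frac{\cN(\Pi^+)}{L}=\frac23\,\Phi(S,r). \label{blocks}
\end{equation}

The spectral density $2/(1+\omega^2)$ of $U$ is at most $2$. Hence, for every $g$ in the Gaussian space,
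\begin{equation}
\int\langle g,U(\tau)\rangle^2d\tau\le2\|g\|^2. \label{bessel}
\end{equation}
Taking $g=\Pi U(\tau)$ gives $\int|C|^3d\tau'\le\int C^2d\tau'\le2$. Since $C(\tau+S,\tau'+S)=C(\tau,\tau')$, dominated convergence yields $\cN(\Pi)/L\to2\Phi/3$.

Now enlarge the range of $\Pi^+$ by the path of $U$ outside $(0,L)$ and by the $\zeta_k$ with $k\notin\{1,\dots,K-1\}$. The enlarged space contains every $I_k$. By the Markov property, the enlargement does not change the projection of $U(\tau)$ for $0\le\tau\le L$. Thus $\cN(\Pi^-)\le\cN(\Pi)\le\cN(\Pi^+)$.

Adding one orthogonal unit vector $g$ to the range of a projection raises $\cN$ by at most
\[
3\int_0^L\!\!\int_0^L\langle g,U(\tau)\rangle\langle g,U(\tau')\rangle\,e^{-2|\tau-\tau'|}d\tau\,d\tau'\le6 .
\]
The factor $3$ counts the tensor slots, and the inequality uses Eq.~(\ref{bessel}) and $\int e^{-2|\tau|}d\tau=1$. The ranks of $\Pi^+$ and $\Pi^-$ differ by four, so $\cN(\Pi^+)\le\cN(\Pi^-)+24$. This proves Eq.~(\ref{blocks}).

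We also have $\Phi<1$. Indeed, enlarge the range of $\Pi$ by all the $U(kS)$ and all the $\zeta_k$. The residuals of $U$ in different cells $[kS,(k+1)S]$ then become orthogonal, so $\cN(1)-\cN(\Pi)$ is at least $K$ times the deficit of one cell. That deficit is positive. The projected velocities in a cell span three dimensions, whereas contracting $\int_0^SU^{\otimes3}$ with $U(0)$ gives an operator of infinite rank.

\subsection{General resolution}

Put
\[
\gamma_k(\tau)=\langle U(\tau),I_k\rangle=\int_{kS}^{(k+1)S}e^{-|\tau-\tau'|}d\tau',\qquad
B_{jk}=\int_{-\infty}^{\infty}\gamma_0\gamma_j\gamma_k\,d\tau .
\]
The covariances $\Gamma_j=\langle I_0,I_j\rangle$ are
\[
\Gamma_0=2(S-1+e^{-S})+2r,\qquad \Gamma_j=(1-e^{-S})^2e^{-(|j|-1)S}-r\,\mathbf 1_{|j|=1}\quad(j\neq0).
\]
The series $\hat\Gamma(\omega)=\sum_j\Gamma_je^{ij\omega}$ is analytic and positive, so the inverse covariance matrix has exponentially decaying entries. Insert $C=\sum_{j,k}\gamma_j(\tau)(\Gamma^{-1})_{jk}\gamma_k(\tau')$ into Eq.~(\ref{Phi}). Translation invariance and Parseval's identity give
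\begin{equation}
\Phi(S,r)=\frac{3}{2S}\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}
\frac{\big|\sum_{j,k}B_{jk}\,e^{i(j\omega+k\omega')}\big|^2}
{\hat\Gamma(\omega)\,\hat\Gamma(\omega')\,\hat\Gamma(\omega+\omega')}\,\frac{d\omega\,d\omega'}{(2\pi)^2}. \label{fourier}
\end{equation}
Since $B_{00}>0$, we have $\Phi>0$. The noise enters only through the term $2r(1-\cos\omega)$ of $\hat\Gamma$. Hence $\Phi$ is strictly decreasing in $r$ and tends to zero as $r\to\infty$.

For a slow camera, direct integration gives $B_{00}=8S-18+O(Se^{-S})$, while the other $B_{jk}$ have an $\ell^2$ norm of order one. Likewise $\hat\Gamma-\Gamma_0$ is of order one and has zero mean. Expand Eq.~(\ref{fourier}) around $B_{00}^2/\Gamma_0^3$. The corrections of relative order $1/S$ integrate to zero, so at fixed $r$
\begin{equation}
\Phi(S,r)=\frac{3B_{00}^2}{2S\,\Gamma_0^3}\,[1+O(S^{-2})]=\frac{12}{S^2}-\frac{18+36r}{S^3}+O(S^{-4}). \label{slow}
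\end{equation}

For a fast camera, $\Phi(S,r)\to1$ as $S\to0$ at fixed $r$. To see this, take $p=\lceil S^{-3/4}\rceil$ and average $(y_{k+p}-y_k)/(pS)$ over $p$ consecutive values of $k$ next to $\tau/S$. The average estimates $U(\tau)$ with mean squared error $O(pS+r/p^3S^2)\to0$. Therefore $C\to c$ uniformly. Finally, Eq.~(\ref{bessel}) gives $\int|c^3-C^3|\,d\tau'\le\frac92\sup|c-C|$.

\subsection{In the absence of localization error}

For $r=0$ the covariance $C$ is elementary. Put $h=S/2$, and in each cell measure $\tau\in[-h,h]$ from the midpoint. Define
\[
\kappa=\cosh h-\frac{\sinh h}{h},\qquad
p_e(\tau)=\frac{\cosh\tau-h^{-1}\sinh h}{\kappa},\qquad p_o(\tau)=\frac{\sinh\tau}{\sinh h}.
\]
The functions $(p_e\pm p_o)/2$ have zero mean. Each equals $1$ at one end of the cell and $0$ at the other.

First condition on the integral of $U$ over a cell and on its two end values. The conditional mean is the combination of $1$, $\cosh\tau$ and $\sinh\tau$ that matches these data, and its covariance is
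\[
C^+(\tau,\tau')=e^{-h}\Big[\frac{\cosh\tau\cosh\tau'}{\cosh h}+\frac{\sinh\tau\sinh\tau'}{\sinh h}\Big]
+\frac{(\cosh h-\cosh\tau)(\cosh h-\cosh\tau')}{h\kappa\cosh h}.
\]
The remaining fluctuation is independent of these data and of the path outside the cell. Thus $(1-\Pi)U(\tau)$ is the sum of this fluctuation and of the two end values of $(1-\Pi)U$, interpolated by $(p_e\pm p_o)/2$.

It remains to find the residual covariance $R=c-C$ at the nodes, $R_k=R(0,kS)$. In each cell the function $R(0,\cdot)$ is a zero-mean combination of $1$, $\cosh$ and $\sinh$. It is continuously differentiable except at $0$, where its derivative jumps by $-2$. Matching derivatives at the nodes gives
\[
\frac{R_{k-1}+2R_k+R_{k+1}}{\vartheta^2}+2R_k-R_{k-1}-R_{k+1}=4\tanh h\;\mathbf 1_{k=0},\qquad
\vartheta=\frac{\sqrt{\kappa\cosh h}}{\sinh h}\in(0,1).
\]
The bounded solution is
\[
R_k=R_0(-\lambda)^{|k|},\qquad \lambda=\frac{1-\vartheta}{1+\vartheta},\qquad R_0=\vartheta\tanh h=\sqrt{1-\frac{\tanh h}{h}} .
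\]

Put $v_e=R_0(1-\lambda)/2$, $v_o=R_0(1+\lambda)/2$, $\alpha=[(1-\lambda)p_e-(1+\lambda)p_o]/2$ and $\beta(\tau)=e^{-h-\tau}$. For two times in the same cell, and for $\tau'$ lying $d\ge1$ cells to the right of $\tau$, the covariance $C$ equals respectively
\begin{eqnarray}
C_0&=&C^+(\tau,\tau')-v_e\,p_e(\tau)p_e(\tau')-v_o\,p_o(\tau)p_o(\tau'), \label{C0}\\
C_d&=&e^{-(d-1)S}\beta(-\tau)\beta(\tau')-R_0(-\lambda)^{d-1}\alpha(-\tau)\alpha(\tau'). \label{Cd}
\end{eqnarray}
Cubing and summing the geometric series, we obtain
\begin{equation}
\Phi(S,0)=\frac{3}{2S}\left[\int_{-h}^h\!\int_{-h}^hC_0^3\,d\tau\,d\tau'
+2\sum_{j=0}^3\binom3j\frac{(-R_0)^j\big(\int_{-h}^h\alpha^j\beta^{3-j}d\tau\big)^2}{1-e^{-(3-j)S}(-\lambda)^j}\right]. \label{closed}
\end{equation}

For small $S$ it is easier to start from
\[
1-\Phi=\frac{3}{2S}\int_0^Sd\tau\int d\tau'\,(3c^2R-3cR^2+R^3).
\]
Rescale $\tau=Sy$. By Eqs.~(\ref{C0}) and (\ref{Cd}), $R/S$ converges to a kernel $R^*$ and is dominated by a geometric sequence in the cell distance. In this limit
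\[
p_e=6y^2-\tfrac12,\quad p_o=2y,\quad \lambda=2-\sqrt3,\quad \frac{R_0}{S}=\frac{1}{2\sqrt3},\quad
\bar v_e:=\frac{v_e}{S}=\frac{3-\sqrt3}{12},\quad \bar v_o:=\frac{v_o}{S}=\frac{\sqrt3-1}{4}.
\]
Within a cell,
\[
R^*=\tfrac12-|y-y'|-2yy'-6(\tfrac14-y^2)(\tfrac14-y'^2)+\bar v_e\,p_e(y)p_e(y')+\bar v_o\,p_o(y)p_o(y').
\]
Across cells, $R^*=(-\lambda)^{d-1}\alpha(-y)\alpha(y')/(2\sqrt3)$.

Because $R$ has zero mean on every cell, $c^2$ may be replaced by $c^2-1=-2|\tau-\tau'|+O(|\tau-\tau'|^2)$. Hence $(1-\Phi)/S^3\to9Q_1-\frac92Q_2$, where, with $y$ running over one cell and $y'$ over the whole line,
\begin{eqnarray*}
Q_1&=&-\iint|y-y'|\,R^*=\frac{1+\bar v_e}{105}+\frac{\bar v_o}{15}=\frac{10\sqrt3-3}{630},\\
Q_2&=&\iint (R^*)^2=\frac1{360}+\frac1{1400}+\frac{\bar v_o}{45}+\frac{\bar v_e}{175}+\frac{\bar v_o^2}{9}+\frac{\bar v_e^2}{25}+\frac{3\lambda^2}{50(1-\lambda^2)}=\frac{20\sqrt3+1}{2100}.
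\end{eqnarray*}
Therefore
\begin{equation}
\Phi(S,0)=1-\frac{20\sqrt3-9}{200}\,S^3+o(S^3). \label{fast}
\end{equation}

\section{In the limit of small inertia}

We now prove the theorem. Sections IV\,B--IV\,D treat $0<s<\infty$ and $\nu<\infty$, and Sec.~IV\,E treats the remaining cases.

\subsection{The total entropy production rate}

The limit of $epr$ is the known one \cite{Celani,Ge,Birrell}. We include a short proof for the steady state, using the usual corrector method \cite{PS}.

Let $w(u|x)$ be the centered Gaussian density with variance $T(x)$ per component. By Eq.~(\ref{moments}) the laws $\rho$ are tight. Every limit point annihilates the range of $\cL_0$, so its conditional velocity law is $w$. For a smooth periodic function $\psi(x)$,
\[
(\cL_0+\eps\cL_1)\Big(\psi+\eps\,\frac{u\cdot\nabla\psi}{\eta}\Big)=\eps^2\cL_1\frac{u\cdot\nabla\psi}{\eta}.
\]
The $w$-average of the right side is $\eps^2$ times the Smoluchowski generator applied to $\psi$. Hence $\rho\to\hr w$ weakly and with all moments.

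Split $a$ into Hermite polynomials of degrees one and three:
\begin{equation}
a=b_0\cdot u+a_3,\qquad b_0=\frac GT-\frac{n+2}{2}\frac{\nabla T}{T},\qquad
a_3=-\frac{u\cdot\nabla T}{2T^2}\big[|u|^2-(n+2)T\big].
\end{equation}
The function $\psi=b_0\cdot u/\eta+a_3/(3\eta)$ solves $\cL_0\psi=-a$. Stationarity then gives $epr=\int\rho\,\cL_1\psi\to\int\hr w\,\cL_1\psi$. Furthermore,
\begin{equation}
-\cL_1\log(\hr w)=b\cdot u+a_3,\qquad b=\frac GT-\nabla\log(T\hr)=\frac{\eta J}{T\hr}.
\end{equation}
Integrate by parts and use $\int a_3^2\,w\,du=3\eta\chi$. The limit becomes $\int J\cdot b_0\,dx+\Xi^{over}$. Since $b_0-b$ is a periodic gradient and $\nabla\cdot J=0$,
\begin{equation}
epr\to epr^{over}+\Xi^{over}. \label{total}
\end{equation}

\subsection{The dynamics within one block}

Group the frames into blocks of $K$ intervals, each of length $l=K\Delta/m$ in the time $\tau$. We always let $\eps\to0$ first and $K\to\infty$ last. The estimates below are uniform for $\Delta/m$ near $s$ and $\delta/\eps$ near $\nu$, and the limiting expressions are continuous in these parameters.

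Start a block at $z=(x,u)$ and write $X=x+\eps q$. Setting $\eps=0$ in the equations for $(q,u)$ gives the {\bf frozen process}, an Ornstein-Uhlenbeck process with friction $\eta(x)$ and temperature $T(x)$.

Let $\Omega$ be a polynomial in finitely many values of $q$, $u$, $W$ and the $\zeta_k$, with smooth periodic coefficients evaluated at true or recorded positions or at their midpoints. Time integrals of such polynomials are also allowed. Then
\begin{equation}
\E_z\Omega=\Omega_0(z)+\eps\,\Omega_1(z)+O\big(\eps^2(1+|u|)^p\big) \label{expansion}
\end{equation}
for some $p$, where $\Omega_0$ and $\Omega_1$ are polynomials in $u$ with smooth coefficients. In addition, $\Omega$ converges to its frozen value in every $L^p$. Both facts follow from
\[
u(\tau)=e^{-\eta(x)\tau}u+\int_0^\tau e^{-\eta(x)(\tau-\tau')}\Big\{\big[(\eta(x)-\eta(X))\,u(\tau')+\eps G(X)\big]d\tau'+\sigma(X)\,dW\Big\}.
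\]
One expands the coefficients in $\eps q$, substitutes the equation into itself once, and bounds the remainders by Eq.~(\ref{moments}) and the Burkholder-Davis-Gundy inequality.

When $u(0)$ has law $w(\cdot|x)$, we write $\E^x$ for the frozen expectation. Then $u(\tau)=\sqrt T\,\mathbf U(\eta\tau)$, where $\mathbf U$ consists of $n$ independent copies of $U$. Up to a constant factor, the frames are copies of the $y_k$ with
\[
S=\eta s,\qquad r=\eta^2\nu^2/T,\qquad L=\eta l.
\]
The frozen value of $A$ is $b_0\cdot q(l)+A_3$, where
\[
A_3=\int_0^la_3\,d\tau=-\frac{\nabla T}{2\eta\sqrt T}\cdot\int_0^LH(\mathbf U)\,d\tau,\qquad H(\mathbf U)=\mathbf U\,(|\mathbf U|^2-n-2).
\]

Each component of $H$ is a Wick polynomial of degree three. For standard normal vectors whose cross-covariance is $\varrho$ times the identity, $\E\,H_iH_j'=2(n+2)\varrho^3\,\mathbf 1_{i=j}$. Conditioning a Wick product on a Gaussian subspace projects each of its factors \cite{Janson}. Therefore, if each coordinate is conditioned on the range of $\Pi'$,
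\begin{equation}
\E^x\big[\E^x(A_3|\Pi')^2\big]=\frac{3\chi}{\eta}\,\cN(\Pi'). \label{wick}
\end{equation}
The dimension enters only through $\chi$, which is why $\Phi$ is universal.

\subsection{The upper bound}

Give the observer, in addition to the record, the exact state at the ends of all blocks. This can only increase the relative entropy. Revealing hidden states is a classical way to bound entropy rates of hidden Markov processes \cite{Birch}.

Let $\cG$ be generated by the data of one block, namely $Z_0$, $Z_l$ and $Y_1,\dots,Y_{K-1}$. Given all the data, the blocks are independent, and the boundary terms of Eq.~(\ref{FT}) are known. Hence
\[
D_{NK}\le D(\rho\|\rho\circ\theta)-N\,\E\log\E(e^{-\eps A}|\cG).
\]
With $A'=A-\E(A|\cG)$, this gives
\begin{equation}
epr^{vis}\le epr-\frac{1}{\eps^2l}\,\E\log\E(e^{-\eps A'}|\cG). \label{up1}
\end{equation}

For every $M>0$,
\[
e^{-\eps A'}\ge1-\eps A'+\tfrac12\eps^2e^{-\eps M}\min(A'^2,M^2).
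\]
The linear term has conditional mean zero, and $\E A'^4$ is bounded. Letting $\eps\to0$ and then $M\to\infty$, we find
\begin{equation}
\liminf\eps^{-2}\,\E\log\E(e^{-\eps A'}|\cG)\ge\tfrac12\liminf\E A'^2. \label{up2}
\end{equation}

We must still show that the data do not reveal more about $A$ for small $\eps$ than they do at $\eps=0$. Convergence in law would not be enough for this. Given $Z_0$, the data form the vector
\[
O_\eps=\big((Y_1-x)/\eps,\dots,(Y_{K-1}-x)/\eps,\;q(l),\;u(l)\big)\in\mathbb R^{d},\qquad d=n(K+1).
\]
Let the initial states $z_\eps$ converge to $z$, and use the same $W$ and $\zeta_k$ for all $\eps$. We claim that, for every integrable random variable $\Upsilon$,
\begin{equation}
\sup_{|\psi|\le1}\big|\E\,\Upsilon\psi(O_\eps)-\E\,\Upsilon\psi(O_0)\big|\to0. \label{TV}
\end{equation}
This is an instance of convergence of image measures in variation \cite{ABP}, and it has a direct proof here.

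Apart from a constant and the $\zeta_k$, the vector $O_0$ consists of $d$ linearly independent Wiener integrals. We can therefore write $W=\sum_{i=1}^dg_ih_i+W^\perp$. Here the $h_i$ are fixed continuous paths, $g$ is a standard normal vector independent of $W^\perp$, and $O_0$ is an invertible affine function of $g$. The variable $\tilde u=u-\sigma(X)W$ turns Eq.~(\ref{sde}) into the ordinary differential equation
\[
\dot q=u,\qquad \dot{\tilde u}=-\eta u+\eps G-\eps\,(u\cdot\nabla\sigma)\,W,\qquad u=\tilde u+\sigma(x+\eps q)\,W.
\]
Its right side is smooth and grows at most linearly. For fixed $W^\perp$ and $\zeta_k$, the maps $g\mapsto O_\eps$ therefore converge to $g\mapsto O_0$ in $C^1$ on every ball. In particular they are injective on that ball for small $\eps$. The change-of-variables formula then gives convergence in variation of the images of any continuous compactly supported density in $g$, and hence of any integrable density. Dominated convergence in $W^\perp$ and the $\zeta_k$ proves Eq.~(\ref{TV}).

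Let $A_\eps$ denote $A$ in this coupling, and let $\psi_\eps(O_\eps)$ be $\E(A_\eps|O_\eps)$ truncated at $\pm M$. The truncation changes it by $O(1/M)$ in $L^2$, because its fourth moment is bounded. We have $A_\eps\to A_0$ in $L^2$. Using Eq.~(\ref{TV}) with $\Upsilon=1$ and $\Upsilon=A_0$, we get
\[
\E[A_\eps-\psi_\eps(O_\eps)]^2=\E[A_0-\psi_\eps(O_0)]^2+o(1)\ge\E\,{\rm Var}(A_0|O_0)+o(1).
\]
Letting $M\to\infty$ shows that the lower limit of $\E_{z_\eps}A'^2$ is at least the frozen value at $z$.

Since $\rho\to\hr w$, Skorokhod's representation and Fatou's lemma allow this inequality to be averaged over the initial state. In the frozen process, $\cG$ is conditioning on the range of $\Pi^+$, and $b_0\cdot q(l)$ is known. Equation~(\ref{wick}) thus yields
\[
\liminf\E A'^2\ge\int\frac{3\chi}{\eta}\,[\cN(1)-\cN(\Pi^+)]\,\hr\,dx .
\]
Combine this with Eqs.~(\ref{total}), (\ref{up1}) and (\ref{up2}), and let $K\to\infty$. By Eq.~(\ref{blocks}) and bounded convergence,
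\begin{equation}
\limsup epr^{vis}\le epr^{over}+\int\Phi\,\chi\,\hr\,dx. \label{upper}
\end{equation}

\subsection{The lower bound}

For every bounded function $F$ of the record that is odd under reversal, the Donsker-Varadhan inequality \cite{DV} gives
\begin{equation}
D_N\ge\E F-\log\E e^{-F}. \label{DV}
\end{equation}
We construct a function that attains Eq.~(\ref{upper}) asymptotically.

{\em A cubic statistic.} In the frozen process at $x$, the conditional expectation $\E^x(A_3|\Pi^-)$ is a cubic polynomial in the increments between the frames $1,\dots,K-1$. Its coefficients are smooth in $x$. It is odd under reversal, because the frozen process is reversible and $A_3$ is odd. For the true process, let $f$ be this polynomial evaluated at the increments $(Y_{k+1}-Y_k)/\eps$, with $x$ replaced by $(Y_1+Y_{K-1})/2$. Then $f$ is a function of the record and is exactly odd.

Projecting each Wick factor onto $U(0)$ gives $\E^x(f|u(0))=(1-e^{-3L})\,\varphi(x,u(0))$, where
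\[
\varphi(x,u)=\frac{a_3(x,u)}{\eta\,(1-e^{-3L})}\int_0^L\langle U(0),\Pi^-U(\tau)\rangle^3d\tau .
\]
By Eq.~(\ref{bessel}) the integral is at most $2$ in modulus. Hence $\E^x\varphi^2$ is bounded uniformly in $K$ and $x$. Define
\[
\Omega_\pm=f+\varphi(Z_l)\pm\varphi(Z_0).
\]
The frozen evolution over a block multiplies $\varphi$ by $e^{-3L}$, so the frozen mean of $\Omega_-$ vanishes for every initial state. By Eq.~(\ref{expansion}), $\E_z\Omega_-=\eps\,\Omega_1(z)+O(\eps^2(1+|u|)^p)$. Put
\[
\mu(x)=\frac1l\int\Omega_1\,w\,du,\qquad v(x)=\frac1l\,\E^x\Omega_-^2 .
\]

{\em Its mean and variance.} Time reversal determines $\mu$. Start from $\pi=\hat\pi(x)w(u|x)$, where $\hat\pi$ is any smooth positive density. Then $\E_\pi\varphi(Z_0)=0$, so $\E_\pi\Omega_-=\E_\pi\Omega_+$. Both $\Omega_+$ and $\Sigma^\pi$ are odd under $\Theta$. By Eq.~(\ref{FT}), the mean of $\Omega_+/(1+e^{\Sigma^\pi})$ equals its own negative and so vanishes. Equivalently,
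\[
\E_\pi\Omega_+=\E_\pi\big[\Omega_+\tanh(\Sigma^\pi/2)\big].
\]
As $\eps\to0$, $\Sigma^\pi/\eps$ converges in every $L^p$ to $A_3$ plus a term linear in $q(l)$. The linear term is orthogonal to $\Omega_+$, which is a Wick polynomial of degree three. Since $\hat\pi$ is arbitrary, $\mu=\E^x(\Omega_+A_3)/(2l)$.

Now $\E^x(fA_3)=\E^xf^2$ and $\E^xf^2\le\E^xA_3^2=O(l)$. Together with the bound on $\varphi$, Eqs.~(\ref{wick}) and (\ref{blocks}) give
\begin{equation}
\mu=\frac{\E^xf^2}{2l}+O(l^{-1/2}),\qquad \frac v2-\mu=O(l^{-1/2}),\qquad \lim_{K\to\infty}\mu(x)=\Phi\,\chi(x). \label{muv}
\end{equation}
The two error terms are uniform in $x$, and $\mu$ is uniformly bounded.

{\em Its diffusion limit.} Let $\cS(t)$ be $\eps$ times the sum of $f$ over the blocks completed by physical time $t$. We claim that, from any convergent sequence of initial states, $(X,\cS)$ converges in law to the solution of
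\begin{equation}
dX=\Big(\frac G\eta+T\nabla\frac1\eta\Big)dt+\sqrt{\frac{2T}{\eta}}\,dW,\qquad d\cS=\mu(X)\,dt+\sqrt{v(X)}\,dW', \label{limitsde}
\end{equation}
where $W'$ is independent of $W$.

At the block ends, consider $\tilde X=X+\eps u/\eta$ and $\tilde\cS=\cS+\eps\varphi(Z)$. The increments of $\tilde\cS$ are $\eps\Omega_-$, and
\[
d\tilde X=\eps^2\Big[\frac G\eta+u\,\Big(u\cdot\nabla\frac1\eta\Big)\Big]d\tau+\eps\sqrt{\frac{2T}{\eta}}\,dW .
\]
By Eq.~(\ref{expansion}), the conditional means and covariances of the block increments are $\eps^2$ times polynomials in $u$, with errors $O(\eps^3(1+|u|)^p)$. The $w$-averages of these polynomials are $l$ times the coefficients in Eq.~(\ref{limitsde}). In particular the averaged cross-covariance vanishes, because $\Omega_-$ is orthogonal to $W(l)$ under $\E^x$.

The polynomials may be replaced by their averages. Indeed, the frozen block transition operator $P_0$ multiplies Hermite polynomials of degree $j$ by $e^{-j\eta l}$. Every centered polynomial is therefore of the form $\psi-P_0\psi$, with $\psi$ a polynomial. By Eq.~(\ref{expansion}), its sum over $O(\eps^{-2})$ blocks consists of two boundary terms, a martingale of size $O(\eps^{-1})$ and a remainder of size $O(\eps^{-1})$. All of these vanish after multiplication by $\eps^2$.

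By the moment bounds, the largest block increment and the differences $\tilde X-X$ and $\tilde\cS-\cS$ tend to zero on bounded time intervals. We can now apply the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}. It gives convergence in law when the jumps vanish and the summed conditional means and covariances approach the time integrals of the coefficients of a well-posed martingale problem. This proves the claim.

{\em The test function.} Take a window of $N_0=K\lfloor1/(K\Delta)\rfloor$ frame intervals, whose duration tends to $1$. For odd $j$, choose frames $0<k_0<\dots<k_j<N_0$ with $k_i+k_{j-i}=N_0$ and $k_i\Delta\to i/j$. Define
\begin{equation}
F^\eps_j=\cS+\sum_{i=0}^{j-1}\frac{b(Y_{k_i})+b(Y_{k_{i+1}})}{2}\cdot(Y_{k_{i+1}}-Y_{k_i}), \label{test}
\end{equation}
with $\cS$ evaluated at the end of the window. This function is odd and uses only interior frames.

As $\eps\to0$, it converges in law to the corresponding function $F_j$ of the diffusion (\ref{limitsde}). Expectations of bounded continuous functions of it converge uniformly on compact sets of initial states. As $j\to\infty$, $F_j$ converges in $L^2$, uniformly in the initial position, to
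\[
F_\infty=\cS(1)+\int_0^1b(X)\circ dX .
\]
The condition $\nabla\cdot J=0$ turns the Stratonovich integral into
\[
\int_0^1b\circ dX=\int_0^1\sqrt{\frac{2T}{\eta}}\,b\cdot dW+\int_0^1\frac{T|b|^2}{\eta}\,dt .
\]
Its stationary mean is $epr^{over}$, and the exponential of its negative has mean one from every starting point. Given the path of $X$, $\cS(1)$ is Gaussian with mean $\int\mu\,dt$ and variance $\int v\,dt$. Equation~(\ref{muv}) therefore gives
\begin{equation}
\E_{\hr}F_\infty=epr^{over}+\int\mu\,\hr\,dx,\qquad \sup_x\E_xe^{-F_\infty}\le e^{C/\sqrt l}, \label{Finf}
\end{equation}
with $C$ independent of $K$.

{\em Passing to long records.} Write $[\,\cdot\,]_M$ for truncation at $\pm M$, and put $\Lambda=\max\{1,\sup_x\E_xe^{-[F_j]_M}\}$. Let $Z'$ be the state at the end of the window. For every $\Lambda'>\Lambda$ there is a weight $\mathcal V=1+\iota|u|^2$, with $\iota>0$, such that for all small $\eps$ and all $z$,
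\begin{equation}
\E_z\big[e^{-[F_j^\eps]_M}\,\mathcal V(Z')\big]\le\Lambda'\,\mathcal V(z). \label{lyap}
\end{equation}
Indeed, by Eq.~(\ref{moments}) the left side is at most
\[
\E_ze^{-[F_j^\eps]_M}+\iota e^M\big(C_2+e^{-c_2/2\eps^2}|u|^2\big).
\]
Choose $\iota$ so that $\iota e^MC_2<\Lambda'-\Lambda$. For $|u|$ above a sufficiently large fixed radius, the expression is at most $\mathcal V(z)$, because its first term is at most $e^M$. Below that radius, uniform convergence makes it at most $\Lambda'$.

Apply Eq.~(\ref{DV}) to the sum of $[F_j^\eps]_M$ over $N$ consecutive windows. Iterating Eq.~(\ref{lyap}) bounds the exponential moment by $\Lambda'^N\int\mathcal V\rho$. Let $N\to\infty$, then $\eps\to0$, then $\Lambda'\to\Lambda$. We obtain
\[
\liminf epr^{vis}_-\ge\E_{\hr}[F_j]_M-\log\Lambda .
\]
Now let $j\to\infty$, $M\to\infty$ and $K\to\infty$, in this order. Using $e^{-[F]_M}\le e^{-F}+e^{-M}$ together with Eqs.~(\ref{Finf}) and (\ref{muv}), we arrive at
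\begin{equation}
\liminf epr^{vis}_-\ge epr^{over}+\int\Phi\,\chi\,\hr\,dx. \label{lower}
\end{equation}
Equations (\ref{upper}) and (\ref{lower}) prove Eq.~(\ref{main}) for $0<s<\infty$ and $\nu<\infty$.

\subsection{Extreme resolutions}

Suppose that $s=0$ and $\nu<\infty$. The upper bound follows from Eqs.~(\ref{split}) and (\ref{total}). For the lower bound, keep every $k$th frame, with $k\Delta/m\to s'>0$. Apply Eq.~(\ref{lower}) and let $s'\to0$, so that $\Phi\to1$.

Suppose that $s=\infty$. The record is obtained from a noiseless one of interval $\Delta/k$, with $\Delta/(km)\to s'$, by deleting frames and adding noise. Apply Eq.~(\ref{upper}) and let $s'\to\infty$. By Eq.~(\ref{slow}), the upper limit of $epr^{vis}$ is at most $epr^{over}$.

Suppose that $0<s<\infty$ and $\nu=\infty$. The record is obtained by adding noise to one with $\delta/\sqrt m=\nu'$. Letting $\nu'\to\infty$ in Eq.~(\ref{upper}) gives the same bound.

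In the last two cases, the matching lower bound follows from Sec.~IV\,D with $\cS$ omitted from Eq.~(\ref{test}) and $N_0=\lfloor1/\Delta\rfloor$. That argument uses only $\Delta,\delta\to0$ and the convergence of $X$, which does not depend on the camera.

Equation~(\ref{main}) is now proved in all cases. Subtracting it from Eq.~(\ref{total}) gives Eq.~(\ref{mainhid}). \hfill$\square$

\section{Conclusion and discussion}

In the small-mass limit, the gap between the overdamped and underdamped entropy production rates is filled by a universal function of the resolution. The overdamped part is visible to every camera whose frame interval and error tend to zero. The anomalous part is visible to the extent that the record resolves the cube of the velocity. The upper bound applies to every statistic of the record, and the lower bound shows that a current together with a cubic polynomial in the displacements is asymptotically optimal.

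The force-free case isolates the effect. There $\hr\propto1/T$, and the Smoluchowski diffusion is reversible. Yet if $T$ is not constant, the record has a strictly positive limiting irreversibility for all finite $s$ and $\nu$. By Eq.~(\ref{slow}), this limit behaves for large $s$ as
\[
\frac{2(n+2)}{s^2}\int\frac{|\nabla T|^2}{\eta^3T}\,\hr\,dx .
\]
Velocity correlations decay exponentially on the time $m/\eta$, but their trace in the arrow of time decays only as the inverse square of the frame interval.

The theorem concerns steady states with smooth periodic coefficients and scalar friction, and it gives no rate of convergence in $m$. It also leaves out the case $(s,\nu)=(0,\infty)$, in which very frequent frames compete with very large errors. That case, together with walls and matrix friction, remains to be treated.

\end{document}
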